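# Heterotic moduli of torus bundles over K3: an exact superpotential and a Tian–Todorov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Maurer–Cartan equation of the heterotic superpotential to all orders on Fu–Yau backgrounds and their free quotients. The Kuranishi space is the critical locus of an explicit polynomial of degree at most four. For irreducible instantons there are no obstructions, and for generic volume of the base every massless mode is tangent to a family of solutions of the full Hull–Strominger system. The quartic term does occur. It gives a solution with $h^{2,0}=0$ whose Yukawa couplings vanish but whose moduli are obstructed, contrary to a conjecture of Ashmore et al.

## 1 Introduction

A massless scalar of a string vacuum need not be a modulus, since the superpotential can lift it at any order. For the complex structure of a Calabi–Yau manifold this never happens, by the theorem of Tian and Todorov [2]. Heterotic vacua with flux are described by the Hull–Strominger system [3]. Their internal spaces need not satisfy the $\partial\bar\partial$-lemma, and the usual proof of that theorem does not apply.

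The massless fields were identified in [4]. Ashmore, de la Ossa, Minasian, Strickland-Constable and Svanes [1] then showed that the superpotential is cubic in suitable variables, so that finite deformations obey the Maurer–Cartan equation of an $L_3$ algebra. This is an equation for infinitely many fields, and they left its solution open. They asked whether a Tian–Todorov theorem holds in special cases. They also conjectured that, when $H^{2,0}(X)=0$, the only obstructions are the quadratic ones given by the Yukawa couplings.

The equation has since been described using string algebroids [5], generalised geometry [6] and the BV formalism [7], and it has been extended to $G_2$ systems [8]. These results do not determine its solutions on a given background. The obstruction space has the same dimension as the space of massless fields [9], so a vanishing theorem cannot settle the question. Families of solutions have been constructed near Kähler points [10]. For pairs of a manifold and a bundle, unobstructedness is known under weak $\partial\bar\partial$-conditions when $H^2(\mathrm{End}_0V)=0$ [11]. On a threefold with trivial canonical bundle, this last condition excludes bundle moduli.

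Our aim is to solve the equation on the main class of compact non-Kähler vacua, the torus bundles over K3 of [12–15]. Deformations of the underlying complex manifolds were studied in [16], and the massless fields in [17,18]. We know of no earlier all-orders solution of the coupled problem.

The curvature of the torus bundle has a $(2,0)$ part measured by a constant $\lambda$. The vacuum has $\mathcal N=2$ supersymmetry for $\lambda=0$ and $\mathcal N=1$ otherwise. We show that the Kuranishi space is the product of a vector space $\mathcal B$ with the critical locus of

$$
W=\tfrac12\kappa\lambda\,t\cdot t+t\cdot\Phi(w)+\bar\lambda\,q(w)+2\langle\zeta,\nu(a)\rangle .\tag{1.1}
$$

Here $t$ deforms the K3 surface, $a$ deforms the bundle, and $w=(u,v,\zeta)$ contains the torus moduli and the Wilson lines. The constant $\kappa$ is the size of the fibre, the linear map $\Phi$ is given by the fluxes, and $q$ and $\nu$ are quadratic. Formula (1.1) is exact. After the massive fields are removed it has degree at most three for $\lambda=0$, and at most four for $\lambda\ne0$.

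Two consequences answer the questions of [1]. First, if the instanton is irreducible, the Kuranishi space is smooth. For all but finitely many values of the volume of the base, every massless mode is then tangent to a curve of solutions of the full system, $D$-terms included. Second, the conjecture is false. We construct a non-Kähler solution with $H^{2,0}=0$ whose effective superpotential is $(a_1^2+\dots+a_6^2)^2$.

Several ingredients have precedents. Superpotentials bilinear in the K3 periods and the torus moduli are familiar from four-dimensional supergravity and from duality [19]. Deformations of polystable bundles on a fixed K3 surface are known to be cut out by a quadratic moment map [20]. Integrating out a massive adjoint field is the standard source of quartic couplings in softly broken $\mathcal N=2$ gauge theory [21]. What we add is a derivation from the full equation on the threefold, which shows that no other fields or couplings appear.

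Section 2 sets up the deformation problem and the backgrounds. Section 3 reduces the equation to finitely many variables. Section 4 derives (1.1) and the effective superpotential, and section 5 gives the counterexample. Appendix A collects the Hodge theory we use, and appendix B treats the $D$-terms.

## 2 The Hull–Strominger system on a torus bundle

We first write the problem of [1] in a form that does not single out the undeformed complex structure. We then describe the backgrounds.

### 2.1 Finite deformations and the superpotential

Let $P$ be a principal bundle over a compact six-manifold $X$, with compact structure group, connection $A$ and curvature $F$. The Lie algebra carries a real non-degenerate invariant form $\langle\cdot,\cdot\rangle$, which may be indefinite. As in [1], we absorb $\alpha'$ and treat the instanton on $TX$ as part of $A$. Thus $\langle F\wedge F\rangle=\mathrm{tr}\,F_V\wedge F_V-\mathrm{tr}\,F_T\wedge F_T$ in the physical case. The $F$-term and $D$-term equations are

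$$
d\Omega=0,\qquad F\wedge\Omega=0,\qquad H=i(\partial-\bar\partial)\omega,\qquad dH=\langle F\wedge F\rangle,\tag{2.1}
$$

$$
F\wedge\omega^2=0,\qquad d(\Vert\Omega\Vert_\omega\,\omega^2)=0 .\tag{2.2}
$$

We write $\mathcal H=H+i\,d\omega=2i\partial\omega$.

To work to all orders, we give the fields coefficients in a local Artinian $\mathbb C$-algebra $R$ with maximal ideal $\mathfrak m$. A deformation is

$$
\Omega_R=e^{\varphi}\exp(\iota_\mu)\Omega,\qquad A_R=A+\alpha,\qquad \mathcal H_R=\mathcal H+\mathrm{CS}(\alpha)+dB,\tag{2.3}
$$

$$
\mathrm{CS}(\alpha)=2\langle\alpha\wedge F\rangle+\langle\alpha\wedge d_A\alpha\rangle+\tfrac13\langle\alpha\wedge[\alpha\wedge\alpha]\rangle .
$$

Here $\varphi$ is a function, $\mu$ is a Beltrami differential, and $\alpha$ and $B$ are complex forms, all with coefficients in $\mathfrak m$. The two-form $B$ stands for $\Delta B+i\Delta\omega$. It is globally defined because the flux class is held fixed.

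Let $\mathcal F^1$ be the ideal generated by the one-forms whose wedge product with $\Omega_R$ vanishes, and let $\mathcal F^2$ be its square. Varying the superpotential $\int_X\mathcal H_R\wedge\Omega_R$ gives

$$
d\Omega_R=0,\qquad F_R\in\mathcal F^1,\qquad \mathcal H_R\in\mathcal F^2 .\tag{2.4}
$$

Two solutions are equivalent if they are related by the flows of

$$
\begin{aligned}
\delta\Omega_R&=\mathcal L_Y\Omega_R+c\,\Omega_R,\\
\delta\alpha&=\iota_YF_R+d_{A_R}\epsilon+\beta_1,\\
\delta B-\langle\alpha\wedge\delta\alpha\rangle&=\iota_Y\mathcal H_R-2\langle\epsilon,F_R\rangle+d\Lambda+\beta_2 .
\end{aligned}\tag{2.5}
$$

The parameters are complex and have coefficients in $\mathfrak m$. They are a vector field $Y$, a constant $c$, gauge parameters $\epsilon$ and $\Lambda$, and $p$-forms $\beta_p\in\mathcal F^p$, on which the superpotential does not depend.

The $\beta_p$ can be used to set $\alpha^{1,0}=B^{2,0}=0$, and $Y$ and $c$ to set $\varphi=0$. What remains are the fields $(\mu,\alpha,x,b)$ of [1], up to their redefinition of $b$. The equations (2.4) then become their Maurer–Cartan equation together with their constraint $\partial\iota_\mu\Omega=0$.

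By the *Kuranishi space* we mean a hull of this problem [22]. This is a formal scheme $Z$ carrying a family of solutions with two properties.

1. Let $J\subset R$ be an ideal with $\mathfrak mJ=0$. A solution over $R$ that is equivalent modulo $J$ to the member $z\in Z(R/J)$ is equivalent to a member that lifts $z$.
2. Each first-order solution is equivalent to exactly one first-order member.

These properties determine $Z$ up to isomorphism. Its tangent space is the space of massless fields.

### 2.2 The backgrounds

Let $S$ be a K3 surface with Ricci-flat Kähler form $\omega_S$ and holomorphic two-form $\sigma$. We normalise $\mathrm{vol}=\sigma\wedge\bar\sigma$ to have integral one. We identify cohomology classes with harmonic forms and denote the intersection form by a dot.

Let $X\to S$ be a principal $T^2$ bundle with a complex connection one-form $\theta$ whose curvature is

$$
d\theta=f=\lambda\sigma+k ,
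$$

where $k$ is a closed primitive $(1,1)$-form. Let $(P,A)$ be pulled back from an anti-self-dual connection on $S$, which may be reducible. The Fu–Yau ansatz is

$$
\Omega=\sigma\wedge\theta,\qquad \omega=\psi\,\omega_S+\tfrac{i\kappa}2\,\theta\wedge\bar\theta ,\tag{2.6}
$$

with $\psi$ a positive function on $S$ and $\kappa$ a positive constant. It satisfies (2.2) because $\omega_S\wedge f=\omega_S\wedge F=0$. One finds

$$
\mathcal H=2i\,\partial\psi\wedge\omega_S+\kappa\,\theta\wedge\bar k-\kappa\lambda\,\bar\theta\wedge\sigma .\tag{2.7}
$$

The only remaining condition is the Poisson equation

$$
2i\,\bar\partial\partial\psi\wedge\omega_S+\kappa\,(k\wedge\bar k-|\lambda|^2\sigma\wedge\bar\sigma)=\langle F\wedge F\rangle .\tag{2.8}
$$

When it holds after integration over $S$, it determines $\psi$ up to an additive constant. This is the version of the Fu–Yau solutions with an instanton on $TX$ [15], which is the version to which [1] applies.

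We now define the objects in (1.1). Let $\mathfrak g_0$ be the Lie algebra of parallel sections of the complexified adjoint bundle $\mathrm{ad}\,P$ over $S$. We call the instanton irreducible if $\mathfrak g_0=0$. Let $\mathcal A\cong H^1(S,\mathrm{ad}\,P)$ be the space of harmonic $(0,1)$-forms. By Serre duality it has a symplectic form $\varpi$, and the action of $\mathfrak g_0$ has a moment map $\nu:\mathcal A\to\mathfrak g_0$:

$$
\varpi(a,a')=\int_S\sigma\wedge\langle a\wedge a'\rangle,\qquad \langle\epsilon,\nu(a)\rangle=\tfrac12\varpi([\epsilon,a],a).\tag{2.9}
$$

For $w=(u,v,\zeta)$ in $\mathcal V=\mathbb C^2\oplus\mathfrak g_0$, set

$$
\Phi(w)=uk+v\bar k+2\langle\zeta,F\rangle\in H^{1,1}(S),\qquad q(w)=\langle\zeta,\zeta\rangle-uv/\kappa .\tag{2.10}
$$

The image $I$ of $\Phi$ is spanned by real primitive classes, on which the intersection form is negative definite. Hence $H^{1,1}(S)=I\oplus I^\perp$. Finally, put

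$$
\mathcal B=I^\perp\oplus\mathbb C\bar\sigma\quad(\lambda=0),\qquad \mathcal B=I^\perp\quad(\lambda\ne0).\tag{2.11}
$$

## 3 Solving the Maurer–Cartan equation

We construct a normal form for solutions, treating the complex structure, the bundle and the $B$ field in turn. Throughout, $J\subset R$ is an ideal with $\mathfrak mJ=0$, and the solution is already in normal form modulo $J$. Every term that we remove by a symmetry therefore has coefficients in $J$. For parameters in $J$, the flow of (2.5) simply adds the right-hand sides evaluated on the background.

We write $\mathcal C=\bar\partial^*\Omega^{0,2}(S)$, and $U,\bar U$ for the vertical vector fields dual to $\theta,\bar\theta$. The labels (H1)–(H4) refer to appendix A.

### 3.1 Removing the Fourier modes

Our normal forms will be invariant under $T^2$. The solution is then the sum of its torus average and a $J$-valued term $\delta$ of zero average. The equations are equivariant and $\mathfrak mJ=0$, so $\delta$ solves the linearised equations

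$$
d\,\delta\Omega=0,\qquad d_A\alpha-\iota_\mu F\in\mathcal F^1,\qquad dB+2\langle\alpha\wedge F\rangle-\iota_\mu\mathcal H\in\mathcal F^2 .
$$

For any solution of these, put $Y=\iota_{\bar U}\mu$ and $\epsilon=\iota_{\bar U}\alpha$, and contract the equations with $\bar U$. We have $[\iota_{\bar U},\iota_\mu]=\iota_Y$, while $\iota_{\bar U}\Omega=\iota_{\bar U}F=0$ and $\iota_{\bar U}\mathcal H=-\kappa\lambda\sigma$. Cartan's formula gives

$$
\begin{aligned}
\mathcal L_{\bar U}\delta\Omega&=\mathcal L_Y\Omega,\\
\mathcal L_{\bar U}\alpha&=\iota_YF+d_A\epsilon &&\bmod\mathcal F^1,\\
\mathcal L_{\bar U}B&=\iota_Y\mathcal H-2\langle\epsilon,F\rangle+d\iota_{\bar U}B-\kappa\lambda\,\iota_\mu\sigma &&\bmod\mathcal F^2 .
\end{aligned}
$$

Apart from the last term, this is a symmetry (2.5).

The operator $\mathcal L_{\bar U}$ is invertible on smooth forms of zero average, since its eigenvalues on their Fourier modes are the non-zero points of a lattice in $\mathbb C$. Apply the formulas to the linearised solution $\mathcal L_{\bar U}^{-1}\delta$. They show that $\delta$ is equivalent to a solution of zero average with $\mu=0$. On a second application the last term is absent, so $\delta$ is trivial. From now on all fields and parameters are invariant.

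### 3.2 The complex structure

The two-form $\sigma_R=\iota_U\Omega_R$ is closed. Its contraction with $\bar U$ is a closed one-form on $S$, and so equals $dg$ for some function $g$. As $\Omega_R$ is decomposable, $dg\wedge\Omega_R=0$, and $g$ is constant by (H1). Thus $\sigma_R$ is a form on $S$.

Locally write $\Omega_R=e^1\wedge e^2\wedge e^3$ with $e^3(U)=1$ and $e^1(U)=e^2(U)=0$. Then $\sigma_R=e^1\wedge e^2$, so $e^1$ and $e^2$ are horizontal and $\iota_{\bar U}\Omega_R=\tau\sigma_R$ for a function $\tau$. This form is closed, so $\tau$ is constant by (H1). Therefore

$$
\Omega_R=\sigma_R\wedge\theta_R,\qquad \theta_R=\theta+\tau\bar\theta+\eta,\qquad \eta\in\Omega^{0,1}(S)\otimes\mathfrak m ,\tag{3.1}
$$

with $d\sigma_R=0$ and $\sigma_R\wedge\sigma_R=0$.

Write $\sigma_R$ as a harmonic form plus $d\gamma$. The rescaling $c$ sets the coefficient of $\sigma$ to one. A horizontal $(1,0)$ vector field shifts $\sigma_R$ by $d\iota_Y\sigma$. Since $d\bar\partial g=-d\partial g$, this lets us take $\gamma\in\mathcal C\otimes\mathfrak m$. The integral of $\sigma_R\wedge\sigma_R=0$ now fixes the class to be

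$$
[\sigma_t]=\sigma+t-\tfrac12(t\cdot t)\,\bar\sigma,\qquad t\in H^{1,1}(S)\otimes\mathfrak m .\tag{3.2}
$$

The rest of that equation determines $\gamma$ uniquely, by (H2). We call the resulting form $\sigma_t$.

The vector field $gU$ shifts $\eta$ by $\bar\partial g$, so we may take $\eta\in\mathcal C\otimes\mathfrak m$. The equation $d\Omega_R=0$ reads $\sigma_t\wedge(f+\tau\bar f+d\eta)=0$. By (H2) it has a solution, which is unique, exactly when

$$
[\sigma_t]\cdot(f+\tau\bar f)=0 .\tag{3.3}
$$

We also need a second vertical one-form. By (H2) there is a unique $\vartheta\in\bar\theta+\mathcal C\otimes\mathfrak m$ with

$$
\sigma_t\wedge d\vartheta=p_t\,\mathrm{vol},\qquad p_t=[\sigma_t]\cdot\bar f .\tag{3.4}
$$

### 3.3 Adding the bundle

Using $\beta_1$ and $\epsilon$, we bring the gauge field to the form

$$
\alpha=\alpha_S+\xi\,\vartheta,\qquad \alpha_S\in\Omega^{0,1}(S,\mathrm{ad}\,P)\otimes\mathfrak m,\qquad \bar\partial_A^*\alpha_S=0 .
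$$

Let $A_S=A+\alpha_S$, with curvature $F_S$. Then $F_R=F_S+\xi\,d\vartheta+d_{A_S}\xi\wedge\vartheta$, and $F_R\in\mathcal F^1$ becomes

$$
\sigma_t\wedge d_{A_S}\xi=0,\qquad \sigma_t\wedge F_S=-p_t\,\xi\,\mathrm{vol}.\tag{3.5}
$$

Consider the first equation. Split $\xi=\xi_0+\xi_\perp$, with $\xi_0$ in $\mathfrak g_0$ and $\xi_\perp$ in its $L^2$ complement. Let $\Pi$ project one-forms onto $\Omega^{0,1}$ along the kernel of wedging with $\sigma_t$. The equation is

$$
\Pi\,d_{A_S}\xi_\perp+[\alpha_S,\xi_0]=0 .
$$

Since $\xi_0$ is parallel, $\bar\partial_A^*$ annihilates the second term. The operator $\bar\partial_A^*\Pi\,d_{A_S}$ reduces modulo $\mathfrak m$ to the Laplacian, so $\xi_\perp=0$. The first equation of (3.5) therefore says that $\xi\in\mathfrak g_0\otimes\mathfrak m$ and $[\xi,\alpha_S]=0$.

The second equation now implies $\sigma_t\wedge F_S\in\mathfrak g_0\,\mathrm{vol}$. By (H4), this weaker condition has a unique solution $\alpha_S=\alpha(t,a)$ with given harmonic part $a\in\mathcal A\otimes\mathfrak m$. Uniqueness makes the power series $\alpha(t,a)$ equivariant under $\mathfrak g_0$. Define $\nu_t(a)\in\mathfrak g_0$ by $\sigma_t\wedge F_S=\nu_t(a)\,\mathrm{vol}$.

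We can compute $\nu_t$ exactly after changing the coordinate $a$. For fixed $t$, pull back the constant two-form $\int_S\sigma_t\wedge\langle\delta\alpha\wedge\delta'\alpha\rangle$ along $a\mapsto\alpha(t,a)$. This gives a closed invariant form $\varpi_t$, equal to $\varpi$ at $t=a=0$. For $\epsilon\in\mathfrak g_0$, integration by parts gives

$$
\delta\langle\epsilon,\nu_t\rangle=\int_S\sigma_t\wedge\langle\epsilon,d_{A_S}\delta\alpha\rangle=\int_S\sigma_t\wedge\langle[\epsilon,\alpha_S]\wedge\delta\alpha\rangle=\varpi_t([\epsilon,a],\delta a).
$$

Thus $\nu_t$ is a moment map for $\varpi_t$.

We now use Moser's argument. The radial homotopy in $a$ gives an invariant primitive of $\varpi_t-\varpi$ whose coefficients are $O(ta,a^2)$. Its negative is dual, under $\varpi+s(\varpi_t-\varpi)$, to an invariant vector field of the same order. The flow from $s=0$ to $s=1$ is a formal equivariant change of coordinate $a\mapsto a+O(ta,a^2)$, after which $\varpi_t=\varpi$. We keep the names $a$ and $\alpha(t,a)$ for the new coordinate and parametrisation. It follows that $\nu_t(a)=\nu(a)+\nu_t(0)$.

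To find the constant, note that for $\epsilon\in\mathfrak g_0$

$$
[\epsilon,\alpha_S]=0\quad\Longrightarrow\quad\langle\epsilon,F_S\rangle=\langle\epsilon,F\rangle+d\langle\epsilon,\alpha_S\rangle .\tag{3.6}
$$

This applies to $\alpha(t,0)$ by equivariance, so $\langle\epsilon,\nu_t(0)\rangle=t\cdot\langle\epsilon,F\rangle$.

Equivariance also shows that $[\xi,\alpha(t,a)]$ is the derivative of $\alpha(t,a)$ along $[\xi,a]$, and this derivative is injective. The equations (3.5) are therefore equivalent to

$$
[\xi,a]=0,\qquad \langle\epsilon,\nu(a)\rangle+t\cdot\langle\epsilon,F\rangle+p_t\langle\epsilon,\xi\rangle=0\quad\text{for all }\epsilon\in\mathfrak g_0 .\tag{3.7}
$$

### 3.4 Adding the $B$ field

Expand $B$ in forms on $S$ as

$$
B=b_0+\theta_R\wedge b_1+\vartheta\wedge b_2+b_3\,\theta_R\wedge\vartheta .
$$

For $\Lambda=\Lambda_0+\Lambda_1\theta+\Lambda_2\bar\theta$ we have

$$
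d\Lambda=d\Lambda_0+\Lambda_1f+\Lambda_2\bar f-\theta\wedge d\Lambda_1-\bar\theta\wedge d\Lambda_2 .
$$

Together with $\beta_2$, these transformations let us impose

$$
b_1\in\mathcal C,\qquad b_2\in d^*\Omega^2(S),\qquad b_0=b+b',\qquad b\in H^{1,1}\oplus\mathbb C\bar\sigma,\qquad b'\in\bar\partial^*\Omega^{1,2}(S),
$$

all with coefficients in $\mathfrak m$.

Some symmetries remain: constant $\Lambda_1$ and $\Lambda_2$, constant multiples of $U$, and $\epsilon\in\mathfrak g_0$. They shift $b$ by multiples of $f$, $\bar f$, $\bar k$ and $\langle\epsilon,F\rangle$ modulo $\sigma$, and change nothing else. These shifts span $I+\mathbb C\bar\lambda\bar\sigma$, so we may take $b\in\mathcal B\otimes\mathfrak m$. This completes the normal form.

Now write $\mathcal H_R=h_0+\theta_R\wedge h_1+\vartheta\wedge h_2+\theta_R\wedge\vartheta\wedge h_3$. From (2.3) and (2.7), using $d_A\xi=0$, we find

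$$
\begin{aligned}
h_3&=db_3,\\
h_1&=\kappa\bar k-b_3\,d\vartheta-db_1,\\
h_2&=-\kappa\lambda\sigma-\kappa\tau\bar k+b_3\,d\theta_R+2\langle\xi,F_S\rangle+\langle\xi,\xi\rangle\,d\vartheta-d\big(b_2+\langle\xi,\alpha_S\rangle\big),\\
h_0&=db'+\text{terms independent of }b_0 .
\end{aligned}\tag{3.8}
$$

The equation $\mathcal H_R\in\mathcal F^2$ says that $\sigma_t\wedge h_3=\sigma_t\wedge h_1=0$, and that $h_2$ and $h_0$ are divisible by $\sigma_t$. We take these four conditions in turn.

By (H1), the first says that $b_3$ is a constant, which we call $\rho$. By (H2), the second determines $b_1$, and is solvable exactly when

$$
[\sigma_t]\cdot(\kappa\bar k-\rho\bar f)=0 .\tag{3.9}
$$

By (3.6), the form $h_2$ is closed, with class

$$
G=-\kappa\lambda\sigma-\kappa\tau\bar k+\rho(f+\tau\bar f)+2\langle\xi,F\rangle+\langle\xi,\xi\rangle\bar f .
$$

If $h_2=g\sigma_t$, then $g$ is constant by (H1). The third condition therefore determines $b_2$, and is solvable exactly when

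$$
G\in R\,[\sigma_t].\tag{3.10}
$$

By (H3), the fourth condition determines $b'$ and imposes no constraint.

### 3.5 The Kuranishi space

Let $Z$ be the formal scheme in the variables $(t,\tau,\rho,\xi,a,b)$ defined by (3.3), (3.7), (3.9) and (3.10). We have shown that its points are exactly the solutions in normal form. The parameters in (2.5) lift from $R/J$ to $R$, so the construction also proves property 1 of section 2.1.

For property 2, suppose that a first-order normal form is of the form (2.5). We must show that it vanishes. By averaging we may take the parameters to be invariant. The $(0,1)$ part of $Y$ can be absorbed in the $\beta_p$, so let $Y=Y_S+gU$ with $Y_S$ horizontal of type $(1,0)$.

The variation of $\sigma_R$ is $d\iota_{Y_S}\sigma+c\sigma$. Its class gives $t=c=0$. Then $\iota_{Y_S}\sigma$ is a closed $(1,0)$-form, so $Y_S=0$.

Next, $\delta\Omega=\sigma\wedge dg$ gives $\tau=0$ and $\eta=\bar\partial g$. Since $\eta\in\mathcal C$, the function $g$ is constant. In the same way, $\alpha=\bar\partial_A\epsilon$ gives $\xi=a=0$ and $\epsilon\in\mathfrak g_0$.

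Finally, the vertical components of $B$ give $\rho=0$ and force $\Lambda_1$ and $\Lambda_2$ to be constant. Hence $b$ lies in $I+\mathbb C\bar\lambda\bar\sigma$, which meets $\mathcal B$ only in zero. We conclude that $Z$ is the Kuranishi space.

## 4 A polynomial superpotential

We now show that the equations of $Z$ come from the polynomial (1.1), and then remove the fields that are massive.

### 4.1 The exact superpotential

Consider the function

$$
\widehat W=[\sigma_t]\cdot G+2\langle\xi,\nu(a)\rangle .
$$

The vanishing of its derivatives in $\rho$ and $\tau$ gives (3.3) and (3.9). Its derivatives in $a$ and $\xi$ give (3.7).

When $[\xi,a]=0$ we have $\langle\xi,\nu(a)\rangle=0$. The conditions $\widehat W=\partial_t\widehat W=0$ then say that $G$ is orthogonal to $[\sigma_t]$ and to its $t$-derivatives. These vectors span $[\sigma_t]^\perp$, so this is (3.10). Thus $Z$ is defined by $\widehat W=d\widehat W=0$.

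Make the invertible change of variables

$$
n=1-\frac\rho\kappa,\qquad u=\frac\rho n,\qquad v=\frac{\langle\xi,\xi\rangle}n-\kappa\tau,\qquad \zeta=\frac\xi n .
$$

It gives $q(w)=(\rho\tau+\langle\xi,\xi\rangle)/n$. Substituting $f=\lambda\sigma+k$ in $G$, we find

$$
G=n\,\big(-\kappa\lambda\sigma+\Phi(w)+\bar\lambda\,q(w)\,\bar\sigma\big).
$$

Pairing with (3.2) yields $\widehat W=nW$, with $W$ as in (1.1).

The factor $n$ is a unit, so $Z$ is also defined by $W=dW=0$. Moreover, $W$ is weighted homogeneous if $t$ and $w$ have weight two and $a$ has weight one. By Euler's identity, $W=0$ follows from $dW=0$. We have proved our main result, an isomorphism of formal schemes

$$
Z\;\cong\;\mathcal B\times\{dW=0\}\;\subset\;\mathcal B\times H^{1,1}(S)\times\mathcal V\times\mathcal A .\tag{4.1}
$$

### 4.2 Integrating out the massive fields

Write $r=\dim I$ and $h=\dim\mathcal A$.

Suppose first that $\lambda=0$. Split $t=t_0+t_1$ along $I^\perp\oplus I$, and split $w=w_0+w_1$ along $\ker\Phi$ and a complement. The term $t_1\cdot\Phi(w_1)$ is a perfect pairing, so a shift of $t_1$ absorbs $2\langle\zeta_1,\nu\rangle$. The fields $t_1$ and $w_1$ then decouple, leaving

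$$
W_{\rm eff}=2\langle\zeta_0,\nu(a)\rangle\qquad\text{on}\quad\mathcal B\oplus I^\perp\oplus\ker\Phi\oplus\mathcal A .\tag{4.2}
$$

There are $43+\dim\mathfrak g_0-3r+h$ massless fields.

Now suppose that $\lambda\ne0$. All of $t$ is massive, with $t=-\Phi(w)/\kappa\lambda$. Substituting this gives

$$
W=\frac{M(w)}{2\kappa\lambda}+2\langle\zeta,\nu(a)\rangle,\qquad M(w)=2\kappa|\lambda|^2q(w)-\Phi(w)\cdot\Phi(w).\tag{4.3}
$$

Let $\mathcal V_0$ be the radical of the quadratic form $M$, and let $M_1$ be its restriction to a complement. Regard $\nu(a)$ as the linear form $w\mapsto\langle\zeta,\nu(a)\rangle$ on that complement. Completing the square gives

$$
W_{\rm eff}=2\langle\zeta_0,\nu(a)\rangle-2\kappa\lambda\,M_1^{-1}\big(\nu(a),\nu(a)\big)\qquad\text{on}\quad\mathcal B\oplus\mathcal V_0\oplus\mathcal A .\tag{4.4}
$$

There are $20-r+\dim\mathcal V_0+h$ massless fields.

In both cases $Z$ is the critical locus of $W_{\rm eff}$, which has no terms of degree below three. Hence $Z$ is smooth exactly when $W_{\rm eff}$ vanishes identically. This has three consequences.

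First, *the deformations are unobstructed whenever $\mathfrak g_0$ acts trivially on $\mathcal A$*. In particular this holds for irreducible instantons, for instance when the gauge and tangent connections both come from stable bundles as in [15]. This is a Tian–Todorov theorem on non-Kähler manifolds, with bundle moduli allowed. Appendix B extends the irreducible case to the $D$-terms.

Second, for $\lambda=0$ the Yukawa couplings are the only obstructions, so the picture proposed in [1] is correct for these backgrounds. If $\Phi$ is injective, $Z$ is smooth even when $\nu\neq0$. The obstruction to deforming the bundle is then cancelled by moving the complex structure of $S$.

Third, for $\lambda\ne0$ there can be a quartic coupling, but none of higher degree.

### 4.3 Quotients and orbifolds

Let a finite group $\Gamma$ act freely on $X$, preserving the solution and covering an action on $(S,\omega_S,P,A)$. Suppose that $j^*\sigma=\chi\sigma$ and $j^*\theta=\chi^{-1}\theta$ for $j\in\Gamma$, where $\chi=\chi(j)$ is a character. Quotients of this kind were studied in [23].

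Deformations of $X/\Gamma$ are the invariant deformations of $X$. Every gauge condition above, and the radial homotopy in Moser's argument, is equivariant. The parameters that we used can be averaged over $\Gamma$. The group acts linearly on our variables by

$$
(t,u,v,\zeta,a,b)\mapsto(\chi^{-1}j^*t,\;u,\;\chi^2v,\;\chi\,j^*\zeta,\;j^*a,\;j^*b),\tag{4.5}
$$

and it preserves $W$. The Kuranishi space of $X/\Gamma$ is therefore given by (4.1), with each vector space replaced by its fixed subspace.

Sections 3 and 4 use only Hodge theory, Serre duality, $H^{0,1}(S)=0$ and the fact that $\sigma$ has no zeros. They apply unchanged when $S$ is a K3 orbifold, as for the geometries of [24], with $h^{1,1}(S)$ in place of $20$ in the counting.

## 5 An obstruction at third order

We now show that the quartic term in (4.4) occurs on a manifold that satisfies the hypothesis of the conjecture in [1]. As there, we impose the differential equations and fix the flux class. We do not impose integrality of the flux.

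### 5.1 A solution over an Enriques surface

Let $N$ be the sum of the hyperbolic plane, the hyperbolic plane rescaled by two, and the negative definite lattice $E_8(2)$. We use Horikawa's theorem [25, chapter VIII]. It states that a vector $\sigma\in N\otimes\mathbb C$ with $\sigma\cdot\sigma=0$ and $\sigma\cdot\bar\sigma>0$, orthogonal to no vector of square $-2$ in $N$, is the period of a K3 surface with a free holomorphic involution $j$ whose anti-invariant lattice is $N$.

Choose $\ell\in E_8(2)$ with $\ell\cdot\ell=-4$. No vector of square $-2$ is proportional to $\ell$, so the excluded hyperplanes cut out a locally finite union of proper subsets of the periods orthogonal to $\ell$. Rational positive planes are dense. We can therefore choose an allowed $\sigma\perp\ell$ proportional to $e_1+\tau_0e_2$, with $e_1,e_2\in2N$ and $\tau_0\notin\mathbb R$. Take a $j$-invariant Ricci-flat metric on $S$.

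Let $X$ be the fibre product of the circle bundles with Chern classes $e_1$ and $e_2$. Give them connections $\Theta_1,\Theta_2$ with harmonic curvature, and set $\theta=\Theta_1+\tau_0\Theta_2$. Then $k=0$ and $\lambda\ne0$.

Since $S$ is simply connected, $j$ lifts to the circle bundle with class $e_i/2$, reversing its connection. The square of the lift is a constant rotation equal to its own inverse, and so is $\pm1$. On the bundle with class $e_i$ the induced lift is therefore an involution. We obtain a free involution of $X$ with $\chi=-1$. Let $\Gamma$ be the group it generates.

The class $\ell$ is of type $(1,1)$, and it is primitive because it is anti-invariant. The line bundle $L$ with $c_1(L)=\ell$ thus has an anti-self-dual connection, and $j^*L\cong L^{-1}$. Take $V=L\oplus j^*L$, with $j$ exchanging the summands. On $T^{1,0}X\cong TS\oplus\mathbb C$ take the sum of the Levi-Civita connection of $S$ and the trivial connection. The structure group is $U(2)\times SU(3)$.

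We have $\int_S\langle F\wedge F\rangle=8\pi^2(4-24)$. Equation (2.8) therefore has a positive invariant solution if we choose $\kappa$ so that

$$
\kappa|\lambda|^2=160\pi^2 .
$$

This gives a solution of the full system on $X/\Gamma$.

The manifold is not Kähler, since $\sigma=d\theta/\lambda$ is a non-zero exact holomorphic form on its cover. A holomorphic two-form on $X$ is annihilated by $\mathcal L_{\bar U}$ and so is invariant under the torus. It has the form $g\sigma+\theta\wedge\beta$, with $g$ and $\beta$ holomorphic on $S$, and is thus a constant multiple of $\sigma$. As $\sigma$ is odd, $H^{2,0}(X/\Gamma)=0$.

### 5.2 The quartic coupling

The algebra $\mathfrak g_0$ consists of the diagonal endomorphisms of $V$ and one further generator acting on $TS\oplus\mathbb C$. The last generator is even under $j^*$. By (4.5), the fixed values of $\zeta$ are $\zeta=s\,\mathrm{diag}(i,-i)$.

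With $F_V=-2\pi i\,\mathrm{diag}(\ell,-\ell)$ we find $\Phi(w)=8\pi s\,\ell$ and $q(w)=-2s^2-uv/\kappa$. Hence

$$
M(w)=-640\pi^2s^2-2|\lambda|^2uv+256\pi^2s^2=-384\pi^2s^2-2|\lambda|^2uv ,
$$

which is non-degenerate.

The fixed part of $\mathcal A$ consists of tangent bundle modes, on which $\zeta$ acts trivially, and the elements $a+j^*a$ with $a\in H^1(S,L^2)$. The bundle $L^2$ is non-trivial of degree zero, so $h^0=h^2=0$. Riemann–Roch then gives $h^1(L^2)=6$. On these elements (2.9) becomes

$$
\langle\zeta,\nu\rangle=s\,Q(a),\qquad Q(a)=2i\,\varpi(a,j^*a).
$$

The bilinear form $\varpi(a,j^*a')$ is non-degenerate by Serre duality. It is symmetric because $j^*$ is an involution that reverses the sign of $\varpi$. So $Q$ is a non-degenerate quadratic form in six variables, and (4.4) gives

$$
W_{\rm eff}=\frac{\kappa\lambda}{192\pi^2}\,Q(a)^2 .\tag{5.1}
$$

The Kuranishi space is the product of a smooth factor with the scheme $Q(a)\,a_i=0$, $i=1,\dots,6$. These equations have no quadratic terms, so every Yukawa coupling vanishes and every massless mode extends to second order. A mode with $Q(a)\ne0$ does not extend to third order. This disproves the conjecture in section 6.2 of [1].

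The obstructed modes are first-order solutions of the full real system. The real one-form with $(0,1)$ part $a+j^*a$ solves the linearised instanton equation. It is off-diagonal, so $\langle\delta A\wedge F\rangle=0$ and the metric and flux need not change.

The obstruction is caused by the flux. Without (3.9) and (3.10), we could set $\xi=0$, solve (3.7) with $t$ proportional to $Q(a)\,\ell$, and solve (3.3) for $\tau$. The manifold and the bundle alone therefore deform in these directions.

## 6 Conclusions

On Fu–Yau backgrounds and their free quotients, the Maurer–Cartan equation of [1] is equivalent to the critical point equation of the polynomial (1.1). This gives the massless spectrum, a criterion for smoothness and all obstructions. The Yukawa couplings are the only obstructions for $\mathcal N=2$ flux. For $\mathcal N=1$ flux one further coupling appears, the square of a moment map.

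The result concerns these backgrounds only, with bundles pulled back from the base, and we have solved the $D$-terms only for irreducible instantons. For reducible ones we expect a quotient of (4.1) by the symmetries generated by $\mathfrak g_0$, but we have not proved this. We have also followed [1] in treating the connection on $TX$ as independent, so $\mathcal A$ includes its deformations. It would be useful to compare (5.1) with a worldsheet calculation, where those modes are absent.

## A Conventions and Hodge theory

We set $\iota_\mu\beta=\mu^a\wedge\iota_a\beta$. Types and adjoints refer to the background. Adjoints on $\mathrm{ad}\,P$ use a positive definite invariant metric.

An $R$-linear map between spaces of forms that is injective or bijective modulo $\mathfrak m$ has the same property over $R$. Likewise, a power series equation whose linearisation is bijective has a unique solution. Both statements follow by induction on powers of $\mathfrak m$. Below, $\sigma_R$ is closed and reduces to $\sigma$.

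**(H1)** A function with $dg\wedge\Omega_R=0$ on $X$, or with $\sigma_R\wedge dg=0$ on $S$, is constant. Indeed, after subtracting its mean, its lowest-order term is holomorphic with mean zero, and so vanishes.

**(H2)** The map $\gamma\mapsto\sigma_R\wedge d\gamma$ is a bijection from $\mathcal C\otimes R$ to the four-forms with zero integral. Modulo $\mathfrak m$ this is the Hodge decomposition of $\Omega^{0,2}(S)$. Since $H^{0,1}(S)=0$, we also have $\Omega^{0,1}=\bar\partial\Omega^0\oplus\mathcal C$.

**(H3)** Suppose $\sigma_R\wedge\sigma_R=0$. Every three-form on $S$ equals $db'$ modulo $\sigma_R\wedge\Omega^1$ for a unique $b'\in\bar\partial^*\Omega^{1,2}\otimes R$. Modulo $\mathfrak m$ this follows from $H^{1,2}(S)=0$.

**(H4)** The map $\alpha\mapsto\sigma\wedge\bar\partial_A\alpha$ is a bijection from $\bar\partial_A^*\Omega^{0,2}(S,\mathrm{ad}\,P)$ to $\Omega^4(S,\mathrm{ad}\,P)/\mathfrak g_0\,\mathrm{vol}$. To see this, note that holomorphic sections are parallel for an anti-self-dual connection. By Serre duality, the image of the map in $\Omega^4$ is therefore the annihilator of $\mathfrak g_0$. The form $\langle\cdot,\cdot\rangle$ is non-degenerate on $\mathfrak g_0$, which is the fixed subspace of a compact holonomy group. Hence $\mathfrak g_0\,\mathrm{vol}$ is a complement to this image.

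## B Solving the $D$-terms

Let $S$ be smooth and $\mathfrak g_0=0$. Normalise $\omega_S$ to unit volume, and write $\psi=\psi_0+C$ with $\psi_0$ of mean zero. The form $\mathcal H$ does not depend on $C$, so neither does $Z$. We show that, for all but finitely many $C$ with $\psi>0$, every tangent vector to $Z$ is the derivative of a curve of solutions of (2.1) and (2.2) with fixed flux class.

### B.1 A family of real solutions

Take small complex values of $(t,\tau,\rho)$ satisfying (3.3), (3.9) and (3.10). These form a manifold, because $W$ is now quadratic. The local Torelli theorem gives a smooth family of complex structures on $S$ with holomorphic forms $\sigma_t$ in the classes (3.2). By (3.3), the class $f+\tau\bar f$ has no $(0,2)$ part.

We need Kähler classes orthogonal to $f$. If $\lambda=0$, then $t\in I^\perp$, so $I$ remains of type $(1,1)$ and we use the $(1,1)$ classes orthogonal to it. If $\lambda\ne0$, then $t\in I$, and we use the fixed space orthogonal to $\sigma$, $\bar\sigma$ and $I$. In either case we take any unit-volume class near $[\omega_S]$ in this space. Let $\omega_S'$ be its Ricci-flat representative, which depends smoothly on the data.

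The obstruction space for an instanton on a hyperkähler surface is three copies of its space of parallel sections, and so vanishes here. By the implicit function theorem, $A$ extends to a smooth family of instantons $A'$ for the new metrics. At fixed metric this family has tangent space $\mathcal A$. Choose also $\theta'=\theta+\tau\bar\theta+\eta$, with $\eta$ a one-form on $S$, so that $d\theta'=\lambda'\sigma_t+k'$ is harmonic.

Define real numbers $\kappa'$ and $\beta$ by

$$
\rho=\tfrac12\kappa+\tfrac12(1-|\tau|^2)(i\beta-\kappa').
$$

Define $\Omega'$ and $\omega'$ by (2.6) with the new data, and put $B'=\frac{i\beta}2\theta'\wedge\bar\theta'$. Then $B'+i(\omega'-\omega)$ has $b_3=\rho$. All the equations hold except possibly those for the flux. It remains to choose $\psi'$ so that the real form

$$
D=i(\partial'-\bar\partial')\omega'-H-\mathrm{CS}(A'-A)-dB'
$$

is exact. We can write it as

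$$
D=2i\partial'\omega'-\mathcal H',\qquad \mathcal H'=\mathcal H+\mathrm{CS}(A'-A)+d(B'+i\omega'-i\omega).
$$

By (2.7) and (3.8), $D=D_0+\theta'\wedge D_1+\bar\theta'\wedge\bar D_1$, where $D_0$ and $D_1$ are forms on $S$ and $D_1$ is closed.

For both $2i\partial'\omega'$ and $\mathcal H'$, the class of the $\bar\theta'$ component is a multiple of $[\sigma_t]$, and the class of the $\theta'$ component is orthogonal to $[\sigma_t]$. For the first form this is (2.7), and for the second it follows from (3.9) and (3.10). Hence $[D_1]$ is a multiple of $[\bar\sigma_t]$ that is orthogonal to $[\sigma_t]$, and so it vanishes.

Up to an exact form, $D$ is therefore a three-form on $S$. It follows that $dD$ integrates to zero over $S$. But $dD=0$ is the Poisson equation (2.8) for the new data, which we can now solve with $\psi'=\psi_0'+C$. Then $D$ is exact, since $H^3(S)=0$.

Choose its real primitive by Hodge theory on $S$. This primitive is smooth in the parameters, has no $\theta'\wedge\bar\theta'$ component and is independent of $C$. Adding it to $B'$, together with any real harmonic two-form on $S$, gives a solution of the full system.

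### B.2 The family reaches every massless mode

Differentiating the family gives a real linear map to the tangent space of $Z$, whose entries are affine in $C$. By construction it is onto the $(t,\tau,\rho)$ directions. It therefore suffices to show that the variations at fixed $(t,\tau,\rho)$ map onto $\mathcal A\oplus\mathcal B$. There are four kinds.

- The instanton moduli project onto $\mathcal A$, with images independent of $C$.
- The real harmonic two-forms give the real part of $I^\perp$, and also $\mathbb C\bar\sigma$ when $\lambda=0$.
- The variation of $C$ gives $b=i\,\omega_S$.
- A real primitive variation $\delta\in I^\perp$ of the Kähler class gives $b=iC\delta$, plus a vector in $\mathcal A\oplus\mathcal B$ that is independent of $C$.

Divide the vectors of the last kind by $C$ and let $C\to\infty$. The limiting vectors span $\mathcal A\oplus\mathcal B$ over $\mathbb R$. Some maximal minor of the map is therefore a non-zero polynomial in $C$. The map is onto away from the finitely many roots of this polynomial, which proves the claim.

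## References

1. A. Ashmore, X. de la Ossa, R. Minasian, C. Strickland-Constable and E. E. Svanes, *Finite deformations from a heterotic superpotential: holomorphic Chern–Simons and an $L_\infty$ algebra*, JHEP 10 (2018) 179, arXiv:1806.08367.
2. G. Tian, in *Mathematical Aspects of String Theory*, World Scientific (1987); A. Todorov, Commun. Math. Phys. 126 (1989) 325.
3. A. Strominger, Nucl. Phys. B274 (1986) 253; C. M. Hull, Phys. Lett. B178 (1986) 357.
4. L. B. Anderson, J. Gray and E. Sharpe, arXiv:1402.1532; X. de la Ossa and E. E. Svanes, arXiv:1402.1725; M. Garcia-Fernandez, R. Rubio and C. Tipler, arXiv:1503.07562.
5. M. Garcia-Fernandez, R. Rubio and C. Tipler, *Holomorphic string algebroids*, arXiv:1807.10329.
6. A. Ashmore, C. Strickland-Constable, D. Tennyson and D. Waldram, *Heterotic backgrounds via generalised geometry: moment maps and moduli*, arXiv:1912.09981.
7. J. Kupka, I. Saberi, C. Strickland-Constable and F. Valach, *Kodaira–Spencer theory for Courant algebroids*, arXiv:2602.04658.
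8. B. Brongers, arXiv:2609.35071 and arXiv:2610.03301.
9. H. de Lázari, J. D. Lotay, H. Sá Earp and E. E. Svanes, *Local descriptions of the heterotic SU(3) moduli space*, arXiv:2409.04382.
10. S. Picard and P.-L. Wu, arXiv:2401.05331; P.-L. Wu, *The Aeppli parameter for the heterotic moduli*, arXiv:2607.15804.
11. R. Zhang, *The Kuranishi space of joint deformations of Calabi–Yau manifolds and holomorphic vector bundles*, arXiv:2610.08776.
12. K. Dasgupta, G. Rajesh and S. Sethi, hep-th/9908088.
13. E. Goldstein and S. Prokushkin, hep-th/0212307.
14. J.-X. Fu and S.-T. Yau, hep-th/0604063; K. Becker, M. Becker, J.-X. Fu, L.-S. Tseng and S.-T. Yau, hep-th/0604137.
15. M. Garcia-Fernandez, *T-dual solutions of the Hull–Strominger system on non-Kähler threefolds*, arXiv:1810.04740.
16. T. Höfer, *Remarks on torus principal bundles*, J. Math. Kyoto Univ. 33 (1993) 227.
17. M. Becker, L.-S. Tseng and S.-T. Yau, *Moduli space of torsional manifolds*, hep-th/0612290.
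18. I. V. Melnikov, R. Minasian and S. Theisen, *Heterotic flux backgrounds and their IIA duals*, arXiv:1206.1417; I. V. Melnikov, R. Minasian and S. Sethi, arXiv:1403.4298.
19. G. Curio, A. Klemm, B. Körs and D. Lüst, hep-th/0106155; P. K. Tripathy and S. P. Trivedi, hep-th/0301139; P. S. Aspinwall and R. Kallosh, hep-th/0506014.
20. N. Budur and Z. Zhang, arXiv:1803.03974; R. Bandiera, M. Manetti and F. Meazzini, arXiv:1907.10690.
21. R. G. Leigh and M. J. Strassler, hep-th/9503121.
22. M. Schlessinger, *Functors of Artin rings*, Trans. Amer. Math. Soc. 130 (1968) 208.
23. M. Becker, L.-S. Tseng and S.-T. Yau, *New heterotic non-Kähler geometries*, arXiv:0807.0827.
24. A. Fino, G. Grantcharov and L. Vezzoni, *Solutions to the Hull–Strominger system with torus symmetry*, arXiv:1901.10322.
25. W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer (2004).
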